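# How small a set determines Clarke's generalized Jacobian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke's generalized Jacobian of a Lipschitz map $\mathbb R^n\to\mathbb R^m$ can be computed from the derivatives on any set of full measure. We show that for $m<n$ one fixed $\sigma$-compact null set suffices for all maps and all points. Such a set can have packing dimension at most $s$ if and only if $s>m$, or $s=m\le2$. For $m\ge n$, no set of positive measure can be discarded.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, let $F:\Omega\to\mathbb R^m$ be locally Lipschitz, and let $D_F$ be its set of differentiability points. For $S\subset\mathbb R^n$ put
$$\partial_SF(x)=\operatorname{conv}\{\lim_j DF(x_j):\ x_j\to x,\ x_j\in S\cap D_F\}.$$
Clarke's generalized Jacobian is $\partial F=\partial_{\mathbb R^n}F$.

Let $\mathrm{Dens}_x$ be the set of finitely additive Borel probability measures on $\Omega$ that vanish on Lebesgue null sets and give mass one to every neighbourhood of $x$. Schuricht [13, §5.3] bases his approach to Clarke's calculus on the theorem that, for every Lebesgue null set $N$,
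$$\Big\{\int DF\,d\mu:\mu\in\mathrm{Dens}_x\Big\}=\partial_{\mathbb R^n\setminus N}F(x)=\partial F(x).\tag{1}$$
We determine how much more than a null set can be discarded here. Call $S\subset\mathbb R^n$ **$m$-determining** if $\partial_SF(x)=\partial F(x)$ for all $\Omega$, all locally Lipschitz $F:\Omega\to\mathbb R^m$ and all $x\in\Omega$.

### Previous results

Sets of full measure are $m$-determining (Clarke [2] for $m=1$; Warga [16]; Fabian and Preiss [5]). The scalar case of the first equality in (1) is due to Schönherr and Schuricht [12].

A determining set must contain a differentiability point of every Lipschitz map $\mathbb R^n\to\mathbb R^m$. The best results I know on this necessary condition are the following.

* For $m=1<n$, Preiss [9] found null sets with this property, and his method also gives mean value estimates. Doré and Maleva [3] made such sets compact and of Hausdorff dimension one. Dymond and Maleva [4] reached upper box dimension one.
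* For general $m<n$ and $\tau>0$, Preiss and Speight [10] found such sets of Hausdorff dimension at most $m+\tau$. Their sets are dense $G_\delta$ sets, so they have packing dimension $n$. They remark that analogues of [3, 4] seem possible for $m=2$, but they do not obtain them.

### New results

Write $\overline{\dim}_B$ for upper box dimension. The packing dimension $\dim_PS$ is the infimum of all $d$ such that $S$ is covered by countably many compact sets with $\overline{\dim}_B\le d$. It is at least the Hausdorff dimension.

**Theorem 1.** *Let $1\le m<n$ and $0\le s\le n$. There is an $m$-determining set $S\subset\mathbb R^n$ with $\dim_PS\le s$ if and only if*
$$s>m\qquad\text{or}\qquad s=m\le2.$$
*In these cases $S$ can be taken to be a countable union of compact sets of upper box dimension at most $s$, each of which contains a differentiability point of every Lipschitz map $\mathbb R^n\to\mathbb R^m$.*

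**Theorem 2.** *If $m\ge n$, a set is $m$-determining if and only if it meets every compact set of positive measure. If $m<n$, every $m$-determining set has positive $\mathcal H^m$ measure.*

**Corollary 3.** *Let $m<n$. There are open sets $E\subset\mathbb R^n$ of arbitrarily small measure such that, for all $\Omega,F,x$ as above and all null sets $N$,*
$$\Big\{\int DF\,d\mu:\mu\in\mathrm{Dens}_x,\ \mu(\Omega\setminus E)=0\Big\}=\partial_{E\setminus N}F(x)=\partial F(x).$$

For $m=1$, Theorem 1 is close to [4, 9]. For $m\ge2$ it strengthens [10] in three ways: the whole Jacobian is recovered, the differentiability sets are compact with small box dimension, and dimension exactly $2$ is reached for $m=2$. It also shows that the loss in dimension is unavoidable for $m\ge3$.

This last assertion concerns determining sets and packing dimension. I do not decide whether a determining set can have Hausdorff dimension exactly $m\ge3$.

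**Sources of ideas.** Regular differentiability, its control by a maximal function, and the use of a singular doubling measure come from [8, 10]. Increasing families of compact sets come from [3]. The maximization scheme adapts [1, 9]. A change of behaviour between two and three dimensions was known for maps on Hilbert space [8, 11] and for porous sets on surfaces [14]. Lemma 9 uses the duality argument of Uy [15].

### Conventions

Matrices carry the Euclidean norm and inner product $A:B$. We write $\operatorname{avg}_B$ for the mean over $B$.

The support function of $\partial_SF(x)$ is $V\mapsto\lim_{\delta\to0}\sup_{B(x,\delta)\cap S\cap D_F}V:DF$. Also $DF(x)\in\partial F(x)$ for $x\in D_F$, and Lipschitz maps on balls extend to $\mathbb R^n$. Hence $S$ is $m$-determining if and only if
$$\sup_{U\cap S\cap D_u}V:Du=\sup_{U\cap D_u}V:Du\tag{2}$$
for all Lipschitz $u:\mathbb R^n\to\mathbb R^m$, all open $U$ and all $V\in\mathbb R^{m\times n}$.

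## 2. Small determining sets

Throughout this section, $s>m$ or $s=m\le2$.

### 2.1 Regular pairs

If $s=m$, let $Y=\{0\}\subset\mathbb R^n$ and $\sigma=\delta_0$.

If $s>m$, let $Y=\mathbb R^n$. Take the probability measure on $[0,1)$ with independent ternary digits of law $(\epsilon,1-2\epsilon,\epsilon)$, extend it periodically, and let $\sigma$ be its $n$-fold product. Adjacent triadic intervals of equal length have comparable masses, so $\sigma$ is doubling. For small $\epsilon$, the strong law of large numbers gives $\inf_{\rho\le1}\rho^{m-s}\sigma(B(y,\rho))>0$ for $\sigma$-a.e. $y$.

In both cases put $Z=\mathbb R^m\times Y$ and $\nu=\mathcal L^m\times\sigma$. Then $\nu$ is doubling on $Z$, is invariant under translations in $\mathbb R^m$, and satisfies
$$\inf_{0<\rho\le1}\rho^{-s}\nu(B(\zeta,\rho))>0\quad\text{for $\nu$-a.e. }\zeta.\tag{3}$$
For a doubling measure, Lebesgue's differentiation theorem holds and the maximal operator $\mathcal M$ is bounded on $L^2$ [7, Chapters 1–2].

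A *box* is a set $Q_t=(-t,t)^{\dim Z}$ with $t>0$ rational. For $\gamma\in C^1(\mathbb R^m,\mathbb R^n)$ and a 1-Lipschitz map $f:\mathbb R^n\to\mathbb R^m$, put
$$\hat\gamma(v,y)=\gamma(v)+y,\qquad W_{f,\gamma}=\big(D\gamma,\ D_v(f\circ\hat\gamma)\big).$$
The function $W_{f,\gamma}$ is defined $\nu$-a.e., by Rademacher's theorem on each slice.

Suppose that $f$ is differentiable at $x$ and that $\gamma_t(v)=x_t+Tv$ with $|x_t-x|\le t$. Integration along coordinate lines gives
$$\operatorname{avg}_{Q_t}D_v(f\circ\hat\gamma_t)\to Df(x)T\qquad(t\to0).\tag{4}$$
All means and integrals in this section are with respect to $\nu$.

For $w=(T,L)\in\mathbb R^{n\times m}\times\mathbb R^{m\times m}$ define
$$e_f(x,w;\rho)=\frac1\rho\sup_{(v,y)\in Z,\ |(v,y)|\le\rho}|f(x+y+Tv)-f(x+y)-Lv|,$$
and $E_f(x,w;r)=\sup_{0<\rho<r}e_f(x,w;\rho)$ for $0<r\le\infty$. Then $e_f\le2|w|$ and
$$|e_f(x,w;\rho)-e_f(x',w';\rho)|\le2|x-x'|/\rho+2|w-w'|.\tag{5}$$
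Call $(x,w)$ a *regular pair* for $f$ if $e_f(x,w;\rho)\to0$ as $\rho\to0$. This implies $|L|\le|T|$.

**Lemma 4.** *There are $q\ge2$ and $C_0$, depending only on $\nu$, with the following property. If $|w|\le3$ and $|D\gamma|\le2$ on $B(\zeta,2\rho)$, then*
$$e_f(\hat\gamma(\zeta),w;\rho)^q\le C_0\Big(\operatorname{avg}_{B(\zeta,2\rho)}|W_{f,\gamma}-w|\Big)^2.$$
*In particular, $(\hat\gamma(\zeta),W_{f,\gamma}(\zeta))$ is regular for a.e. $\zeta$ in any open set on which $|D\gamma|\le2$.*

*Proof.* The map $H(v,y)=(\gamma(v)-Tv,\ f(\hat\gamma(v,y))-Lv)$ is 11-Lipschitz on $B(\zeta,2\rho)$, and $D_vH=W_{f,\gamma}-w$. Suppose that $e=e_f(\hat\gamma(\zeta),w;\rho)\in(0,6]$ is attained at $(v,y)$. Since $f$ is 1-Lipschitz,
$$|H(\zeta+(v,y))-H(\zeta+(0,y))|\ge e\rho/2.$$
Hence $|H(\zeta'+(v,0))-H(\zeta')|\ge e\rho/4$ for all $\zeta'\in B'=B(\zeta+(0,y),e\rho/100)$. Integrating over $B'$ and using translation invariance gives
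$$\frac e4\,\nu(B')\le\int_0^1\!\!\int_{B'+(tv,0)}|D_vH|\,d\nu\,dt\le\int_{B(\zeta,2\rho)}|W_{f,\gamma}-w|.$$
Doubling gives $\nu(B')\ge c\,e^a\nu(B(\zeta,2\rho))$ for constants $a,c>0$. Take $q=2(a+1)$. The last assertion follows at Lebesgue points of $W_{f,\gamma}$. ∎

Put $C_1=C_0\|\mathcal M\|_{L^2\to L^2}^2$.

### 2.2 The compact sets

Enumerate as $(Q^l,\pi_l)_{l\ge1}$ all pairs consisting of a box and a polynomial map $\mathbb R^m\to\mathbb R^n$ with rational coefficients. Let $\nu_l$ be the image under $\hat\pi_l$ of the normalized restriction of $\nu$ to $Q^l$. By (3), for a.e. $\zeta\in Q^l$ there is $c(l,\zeta)>0$ with
$$\nu_l\big(\bar B(\hat\pi_l(\zeta),\rho)\big)\ge c(l,\zeta)\rho^s\qquad(0<\rho\le1).\tag{6}$$

Let $\mathcal D_k$ be the family of half-open dyadic cubes of side $2^{-k}$ in $\mathbb R^n$. For $R\in\mathcal D_k$ with centre $a_R$, let $\nu_{l,R}$ be the image of $\nu_l$ under $x\mapsto a_R+2^{-k}x$. The operator
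$$\mathcal T\mu=\sum_{k,l\ge1}\frac{2^{-l}}{4k^2}\sum_{R\in\mathcal D_k}\mu(R)\,\nu_{l,R}$$
multiplies total mass by less than $1/2$. So $\mu=\sum_{j\ge0}\mathcal T^j\big(\sum_l2^{-l}\nu_l\big)$ is a finite measure with $\mu\ge\mathcal T\mu$ and $\mu\ge2^{-l}\nu_l$.

For $\lambda>0$ put
$$h_\lambda(\rho)=\rho^s\exp\big(-\lambda\sqrt{\log(1/\rho)}\big),$$
$$K_\lambda=\{x:\mu(\bar B(x,\rho))\ge h_\lambda(\rho)\text{ for }0<\rho\le\tfrac12\},\qquad K_{<\Lambda}=\bigcup_{\lambda<\Lambda}K_\lambda,\qquad S=\bigcup_\lambda K_\lambda.$$
The sets $K_\lambda$ are closed and increase with $\lambda$. A $3\rho$-separated subset of $K_\lambda$ has at most $\mu(\mathbb R^n)/h_\lambda(\rho)$ points. Thus $K_\lambda$ is compact and $\overline{\dim}_BK_\lambda\le s$. By (6),
$$\hat\pi_l(\zeta)\in S\quad\text{for a.e. }\zeta\in Q^l.\tag{7}$$

**Lemma 5.** *Let $z\in K_\lambda$ and $\lambda'>\lambda$. Let $Q$ be a box and let $\gamma\in C^1(\mathbb R^m,\mathbb R^n)$. There are $C^1$ maps $\gamma_k$ with $\hat\gamma_k\to\hat\gamma$ in $C^1(\bar Q)$ and*
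$$\nu\{\zeta\in Q:\ z+2^{-k}\hat\gamma_k(\zeta)\notin K_{\lambda'}\}\to0.$$

*Proof.* By a diagonal argument, it suffices to obtain the last limit with $\|\hat\gamma_k-\hat\gamma\|_{C^1(\bar Q)}<\varepsilon$ for a given $\varepsilon>0$.

Choose $R_k\in\mathcal D_k$ meeting $\bar B(z,2^{-k})$ with $\mu(R_k)\ge3^{-n}h_\lambda(2^{-k})$. The vectors $b_k=2^k(a_{R_k}-z)$ are bounded. We can therefore choose indices $l(k)$ from a finite set, with $Q^{l(k)}=Q$, such that $\gamma_k=b_k+\pi_{l(k)}$ is $\varepsilon$-close to $\gamma$ in the required norm.

Fix $\zeta$ satisfying (6) for these indices, and put
$$x_k=z+2^{-k}\hat\gamma_k(\zeta)=a_{R_k}+2^{-k}\hat\pi_{l(k)}(\zeta).$$
It suffices to show that $x_k\in K_{\lambda'}$ for large $k$. The constants below do not depend on $k$ or $\rho$. For $0<t\le1$ and $\rho\le1/2$ we have
$$t^{s+\lambda}h_\lambda(\rho)\le h_\lambda(t\rho)\le t^sh_\lambda(\rho).$$

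If $\rho\le k2^{-k}$, then $\mu\ge\mathcal T\mu$ and (6) give
$$\mu(\bar B(x_k,\rho))\ge ck^{-2}h_\lambda(2^{-k})\min(1,2^k\rho)^s\ge ck^{-2-s-\lambda}h_\lambda(\rho).$$
In this range $h_\lambda/h_{\lambda'}\ge\exp(c'\sqrt k)$. So the right side exceeds $h_{\lambda'}(\rho)$ for large $k$.

If $k2^{-k}\le\rho\le1/2$, then $\bar B(x_k,\rho)\supset\bar B(z,(1-C/k)\rho)$. Its mass is at least $(1-C/k)^{s+\lambda}h_\lambda(\rho)$. This exceeds $h_{\lambda'}(\rho)$ for large $k$, because $\sup_{\rho\le1/2}h_{\lambda'}/h_\lambda<1$. ∎

### 2.3 Finding a differentiability point

**Proposition 6.** *Let $u:\mathbb R^n\to\mathbb R^m$ be 1-Lipschitz and let $U_0$ be open. Let $(z_0,(T_0,L_0))$ be a regular pair for $u$ with $z_0\in U_0\cap K_{<\Lambda_0}$ and $|T_0|\le1$. Then*
$$\sup\{\operatorname{tr}(Du(z)T_0):\ z\in U_0\cap K_{\Lambda_0}\cap D_u\}\ge\operatorname{tr}L_0.$$

*Proof.* Write $e=e_u$ and $E=E_u$. Fix a small $\kappa\in(0,1/6)$ and put
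$$c=\frac\kappa{4C_1},\quad\omega(t)=(t/c)^{1/q},\quad\delta_i=2^{-i},\quad\epsilon_i=\frac{\kappa\delta_i}4,\quad\eta_i=\frac{\epsilon_i\delta_i^2}{16}.$$

**Step 1: a nested construction.** Let $X_0$ be the set of regular pairs $(z,(T,L))$ with $z\in U_0\cap K_{<\Lambda_0}$ and $|T-T_0|<1$. On $X_0$ we have $|L|\le2$ and $|(T,L)|\le3$. Put
$$\Phi_0(T,L)=\operatorname{tr}L+\kappa|L|^2-\kappa^{-1}|T-T_0|^2.$$
For $i\ge1$ choose $(z_i,w_i)\in X_{i-1}$, with $w_i=(T_i,L_i)$, such that $\Phi_{i-1}(w_i)>\sup_{X_{i-1}}\Phi_{i-1}-\eta_i$. Put
$$\Phi_i(w)=\Phi_{i-1}(w)-\epsilon_i|w-w_i|^2,\qquad g_i=\Phi_i-\Phi_i(w_i).$$
Choose $\Lambda_i<\Lambda_{i-1}$ with $z_i\in K_{<\Lambda_i}$. Choose $r_i>0$, decreasing in $i$, with $E(z_i,w_i;r_i)<\delta_i$. Let $U_i$ be an open ball about $z_i$ of radius at most $\delta_i$ with $\bar U_i\subset U_{i-1}$. Define
$$X_i=\{(z,w)\in X_0:\ z\in U_i\cap K_{<\Lambda_i},\ g_i(w)\ge0,\ E(z,w_i;r_i)<\delta_i+\omega(g_i(w))\}.$$
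This set contains $(z_i,w_i)$.

We claim that $X_i\subset X_{i-1}$ if $U_i$ is small enough. By the choice of $w_i$, this inclusion gives $g_i(w)+\epsilon_i|w-w_i|^2\le\eta_i$ on $X_i$. Hence
$$g_i(w)\le\eta_i,\qquad|w-w_i|\le\delta_i/4\qquad\text{on }X_i.\tag{8}$$

The claim is trivial for $i=1$. Let $i\ge2$, assume (8) for $i-1$, and let $(z,w)\in X_i$. Then $g_{i-1}(w)\ge g_i(w)+g_{i-1}(w_i)$, and both terms are nonnegative. By (5),
$$E(z,w_{i-1};r_i)<\delta_i+\omega(g_i(w))+\delta_{i-1}/2\le\delta_{i-1}+\omega(g_{i-1}(w)).$$
For $r_i\le\rho<r_{i-1}$, (5) gives
$$e(z,w_{i-1};\rho)\le E(z_i,w_{i-1};r_{i-1})+2|z-z_i|/r_i.$$
The right side is less than $\delta_{i-1}+\omega(g_{i-1}(w_i))$ if $U_i$ is small. This proves the claim.

**Step 2: the limit pair.** The pairs $(z_i,w_i)$ converge to some $(z,w)$, with $w=(T,L)$. We have $z\in U_i\cap K_{\Lambda_i}$ for all $i$. By (5) and (8), $E(z,w;r_i)\le2\delta_i+\omega(\eta_i)\to0$, so $(z,w)$ is regular.

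The numbers $\Phi_i(w_i)$, $i\ge1$, are nondecreasing. Hence $\Phi_0(w)\ge\Phi_0(w_1)\ge\operatorname{tr}L_0-\kappa$, and therefore
$$\operatorname{tr}L\ge\operatorname{tr}L_0-5\kappa,\qquad|T-T_0|\le C_m\sqrt\kappa.\tag{9}$$
We take $\kappa$ so small that $C_m\sqrt\kappa\le1/2$.

Since $\sum\epsilon_i=\kappa/4$, the functions $g_i$ converge locally uniformly to a function of the form
$$g(T',L')=P_0:(T'-T)+P:(L'-L)+\tfrac{3\kappa}4|L'-L|^2-\big(\tfrac1\kappa+\tfrac\kappa4\big)|T'-T|^2.\tag{10}$$
Here $P=I+2\kappa L-2\sum\epsilon_i(L-L_i)$. It is invertible because $|P-I|\le6\kappa<1$.

Put $\Delta(z')=\sup_{\rho>0}\big(e(z',w;\rho)-e(z,w;\rho)\big)_+\le6$. The limit pair has the following maximality property.

**(M)** *For each $\varepsilon>0$ there are $\lambda<\lambda'$ with $z\in K_\lambda$, and a neighbourhood $U$ of $z$, such that*
$$g(w')\le\varepsilon+c\,\Delta(z')^q$$
*for every regular pair $(z',w')=(z',(T',L'))$ with $z'\in U\cap K_{\lambda'}$ and $|T'-T_0|<1$.*

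To see this, take $U=U_i$ and $\lambda=\Lambda_{i+1}<\lambda'<\Lambda_i$. Either $(z',w')\in X_i$, or one of the last two conditions defining $X_i$ fails. In every case,
$$g_i(w')\le\eta_i+cE(z',w_i;r_i)^q\le\eta_i+c\big(\Delta(z')+E(z,w;r_i)+\delta_i\big)^q.$$
A large $i$ gives (M).

**Step 3: an inequality for blow-ups.** Put $u_k(x)=2^k(u(z+2^{-k}x)-u(z))$. Let $f$ be the locally uniform limit of any subsequence; below, $k$ runs through that subsequence. Let $Q$ be a box, let $\gamma$ be $C^1$ with $|D\gamma-T|\le1/4$, and write $W=W_{f,\gamma}$. We claim that
$$\int_Q\Big(g(W)-\frac\kappa4|W-w|^2\Big)\le c\int_QE_f(\hat\gamma(\zeta),w;\infty)^q\,d\nu(\zeta).\tag{11}$$

Given $\varepsilon$, take $\lambda,\lambda',U$ from (M) and $\gamma_k$ from Lemma 5. Put $W_k=W_{u_k,\gamma_k}$ and $x_k=z+2^{-k}\hat\gamma_k$. By Lemmas 4 and 5, (M) applies to $(x_k(\zeta),W_k(\zeta))$ outside a subset of $Q$ of measure $o(1)$. The integrands are bounded, so
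$$\int_Qg(W_k)\le\varepsilon\nu(Q)+o(1)+c\int_Q\Delta(x_k)^q.$$
By scaling,
$$\Delta(x_k(\zeta))=\sup_{\rho>0}\big(e_{u_k}(\hat\gamma_k(\zeta),w;\rho)-e_{u_k}(0,w;\rho)\big)_+.$$
Split this supremum at $\beta=\operatorname{dist}(\zeta,\partial Q)/2$.

By Lemma 4, the $q$-th power of the supremum over $\rho\le\beta$ is at most $C_0\,\mathcal M(1_Q|W_k-w|)(\zeta)^2$. Its integral, multiplied by $c$, is at most $\frac\kappa4\int_Q|W_k-w|^2$.

The supremum over $\rho>\beta$ has upper limit at most $E_f(\hat\gamma(\zeta),w;\infty)$ as $k\to\infty$. Indeed, for any $R$ we can use uniform convergence when $\beta<\rho\le R$, and the bound $2|\hat\gamma_k(\zeta)|/R$ from (5) when $\rho>R$. The reverse Fatou lemma now gives
$$\limsup_k\int_Q\Big(g(W_k)-\frac\kappa4|W_k-w|^2\Big)\le\varepsilon\nu(Q)+c\int_QE_f(\hat\gamma,w;\infty)^q.$$

The first component of $W_k$ converges uniformly to that of $W$. The second converges weakly in $L^2(Q,\nu)$, by boundedness and integration by parts in $v$. By (10), the integrand is a continuous function of the first component plus a convex quadratic function of the second. Weak lower semicontinuity, followed by $\varepsilon\to0$, proves (11).

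**Step 4: invariance of blow-ups.** We show that
$$f(x+Tv)=f(x)+Lv\qquad(x\in\mathbb R^n,\ v\in\mathbb R^m).\tag{12}$$
If $Y=\mathbb R^n$, this follows directly from the regularity of $(z,w)$.

Otherwise $m\le2$, and regularity gives $f(Tv)=Lv$. Fix $x\in\mathbb R^n$ and a ball $B\subset\mathbb R^m$. There are $\phi\in C_c^1(\mathbb R^m)$ equal to 1 on $B$ with $\|D\phi\|_\infty+\|D\phi\|_2$ arbitrarily small. (Use a dilated cutoff for $m=1$ and a logarithmic cutoff for $m=2$.)

Apply (11) to $\gamma(v)=Tv+\phi(v)x$ and a box containing $\operatorname{supp}\phi$. The function $W-w$ is the derivative of a Lipschitz map supported in $\operatorname{supp}\phi$, so the linear terms of (10) integrate to zero. By Lemma 4, the right side of (11) is at most $\frac\kappa4\int|W-w|^2$. Hence
$$\frac\kappa4\int_B|D_vf(x+Tv)-L|^2\,dv\le(\kappa^{-1}+\kappa)|x|^2\|D\phi\|_2^2.$$
The right side is arbitrarily small, which proves (12).

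**Step 5: differentiability.** By (12), the right side of (11) always vanishes. Let $f$ be differentiable at $x$ and put $A=Df(x)$. Then $AT=L$.

Apply (11) to $\gamma(v)=x+(T+H)v$ with $|H|\le1/4$. Discard the nonnegative quadratic term, divide by $\nu(Q)$, and shrink $Q$. By (4),
$$P_0:H+P:(AH)\le(\kappa^{-1}+\kappa)|H|^2.$$
This holds for all small $H$, so $A^{\mathsf T}=-P_0P^{-1}$.

Thus every subsequential limit of $(u_k)$ is the same linear map $A$. By the Arzelà–Ascoli theorem, $u_k\to A$ locally uniformly. So $u$ is differentiable at $z$, and $Du(z)T=L$. By (9), $\operatorname{tr}(Du(z)T_0)\ge\operatorname{tr}L_0-C_m'\sqrt\kappa$. Since $\kappa$ is arbitrarily small, the proposition follows. ∎

### 2.4 Existence in Theorem 1

We verify (2) for $S$. By scaling and density, assume that $u$ is 1-Lipschitz and that $T_0=V^{\mathsf T}$ is rational with $|T_0|\le1$. Let $x\in U\cap D_u$ and $a<V:Du(x)=\operatorname{tr}(Du(x)T_0)$.

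By (4), there are a box $Q$ and a rational map $\gamma(v)=x'+T_0v$ with $\hat\gamma(Q)\subset U$ such that $\operatorname{tr}D_v(u\circ\hat\gamma)>a$ on a subset of $Q$ of positive measure. By (7) and Lemma 4, there is a regular pair $(z_0,(T_0,L_0))$ with $z_0\in U\cap S$ and $\operatorname{tr}L_0>a$. Proposition 6 now gives (2).

Every pair $(z_0,(0,0))$ is regular. So Proposition 6 also shows that $K_\Lambda$ contains a differentiability point of every Lipschitz map as soon as $K_{<\Lambda}\ne\emptyset$. The set $S$ is the union of these $K_\Lambda$ over large integers $\Lambda$. ∎

## 3. Packing dimension $m$ is impossible for $m\ge3$

Let $3\le m<n$. The notation of Section 2 is no longer in force. Put $A_0=(I_m,0)$, so that $|A_0|^2=m$.

We perturb $A_0$ to a map $u$ for which $|Du|^2$ never exceeds $m$ by much. At the same time, each point of a given small set will have nearby balls, at arbitrarily small scales, on which the mean of $A_0:Du$ is less than $m$ by a fixed amount. Means are now Lebesgue means, and $c,C>0$ depend only on $m,n$.

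Fix $N=13^n$, $H=100N^2$ and $L=61N$. For small $r>0$ put
$$\mathcal I=\{8^{-i}:i\in\mathbb N\}\cap[r^{0.95},r^{0.9}],\qquad J=\#\mathcal I,\qquad\ell=r^{-0.7},\qquad p=J\ell^{-m}.$$
As $r\to0$, we have $J\sim\frac1{60}\log_2(1/r)$. Since $m\ge3$, we also have $p=o(r^2)$. For a smooth map $g$ write $g^*(z)=r\sup_{B(z,10r)}|D^2g|$.

### 3.1 One perturbation

**Lemma 7.** *There is $\theta=\theta(m,n)\in(0,1)$ such that the following holds for each fixed $G\in(0,\theta]$ and all small $r$. Let $|A-A_0|\le1/2$, let $\mu$ be a finite measure of full support on $\mathbb R^n$, and put*
$$b(z)=\log_{1/r}\frac{\mu(B(z,12))}{\mu(B(z,12r))}\ge0.$$
*There are $g\in C_c^\infty(B(0,5),\mathbb R^m)$ and a compact set $W\subset\bar B(0,3)$ with the following properties, where $\mathcal E=A:Dg+H|Dg|^2+H(g^*)^2$.*

* **(a)** $\|g\|_\infty+\|g^*\|_\infty=o(1)$.
* **(b)** $\mathcal E\le Cp+CG\,1_W$.
* **(c)** *Outside $W$,*
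$$\mathcal E\le p\,[61(b-m)_++o(1)]-p\,[G+L(m-b)_+]\,1_{B(0,2)}.$$
* **(d)** *For each $z\in W$ there are $\rho\in\mathcal I$ and a ball of radius $\rho/2$ in $B(z,C\rho)$ on which $\mathcal E\le-c+CG+Cp$.*

*The $o(1)$ terms, as $r\to0$, are uniform in $A,\mu,z$.*

*Proof.* Normalize so that $\mu(B(0,6))=1$. Choose orthonormal coordinates $z=(x,t)\in\mathbb R^m\times\mathbb R^{n-m}$ in which $A=(A_1,0)$. The operator norm of $A_1^{-1}$ is at most 2. We construct a field $X$ and take $g=(A_1^{\mathsf T})^{-1}X$, so that $A:Dg=\operatorname{div}_xX$.

**Periodic fields.** On $\mathbb R^m$ let $a(\xi)=1+\operatorname{dist}(\xi,\ell\mathbb Z^m)$. Let $w$ be the $\ell\mathbb Z^m$-periodization of the multiple of $(1+|\xi|^2)^{-(m+1/4)/2}$ that has integral 1. Let $\beta$ be the periodization of a fixed smooth nonnegative function of integral 2 supported in the unit ball.

Then $w$ is comparable to $a^{-m-1/4}$, and the derivatives of $w$ and $\beta$ of orders $0,1,2$ are $O(w)$. There are smooth periodic fields $X^\pm$ with
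$$\operatorname{div}X^+=\beta-w-\ell^{-m},\qquad\operatorname{div}X^-=\ell^{-m}-w,\qquad|D^kX^\pm|\le Ca^{1-m}\quad(k=0,1,2).$$
To obtain them, convolve $\beta-w$ and $-w$ with the gradient of the Green function of the torus $\mathbb R^m/\ell\mathbb Z^m$. By scaling, this kernel is at most $C|\xi|^{1-m}$ in the torus distance, uniformly in $\ell$. Splitting at $|\xi-\xi'|=|\xi|/2$ gives
$$\int|\xi-\xi'|^{1-m}a(\xi')^{-m-1/4}\,d\xi'\le Ca(\xi)^{1-m},$$
which is the stated bound.

For $\rho\in\mathcal I$, a subscript $\rho$ on these functions means evaluation at $\xi=x/\rho-\ell e_1/2$. The lattices $\rho\ell(\mathbb Z^m+e_1/2)$, $\rho\in\mathcal I$, are at mutual distance at least $\ell r^{0.95}/2$, as their first coordinates show. Therefore, at each $x$,
$$a_\rho\ge r^{-0.6}\quad\text{for all but at most one }\rho\in\mathcal I.\tag{13}$$

**Transversal cutoffs.** Let $\sigma$ be the image of $\mu|_{B(0,6)}$ under $(x,t)\mapsto t$. For each $\rho\in\mathcal I$ and $t_0\in10\rho\mathbb Z^{n-m}$, consider the two disjoint open balls $B(t_0\pm2\rho e_1,2\rho)$. Select the centre of one with the smaller $\sigma$-measure.

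Take a smooth $\phi_\rho:\mathbb R^{n-m}\to[0,1]$ that equals 1 within distance $\rho/2$ of the selected centres and vanishes at distance at least $\rho$ from all of them. Choose it with $|D^k\phi_\rho|\le C\rho^{-k}$ for $k\le2$.

If $\phi_\rho(t)>0$, then $\sigma(B(t,\rho))\le\frac12\sigma(B(t,8\rho))$. Put $\psi(t)=J^{-1}\#\{\rho\in\mathcal I:\phi_\rho(t)>0\}\in[0,1]$. It follows that
$$\sigma(B(t,r^{0.95}))\le2^{-J\psi(t)}.$$

**A set with small slices.** Let
$$\Theta=\{z=(x,t)\in B(0,5):\ \mu(B(z,12r))\ge Jr^m\sigma(B(t,r^{0.95}))\}.$$
For $z\in B(0,5)\setminus\Theta$ we have $r^{b(z)}\le\mu(B(z,12r))\le Jr^m2^{-J\psi(t)}$. Taking logarithms gives
$$\psi\le61(b-m)_++o(1),\qquad(m-b)_+=o(1)\qquad\text{on }B(0,5)\setminus\Theta.\tag{14}$$

If $(x,t)$ is within $2r$ of $\Theta$, then $\mu(B((x,t),14r))\ge Jr^m\sigma(B(t,14r))>0$. On the other hand, Fubini's theorem gives
$$\int\mu\big(B(0,6)\cap B((x,t),14r)\big)\,dx\le Cr^m\sigma(B(t,14r)).$$
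So each slice $\{t=\text{const}\}$ of the $2r$-neighbourhood of $\Theta$ has $m$-dimensional measure at most $C/J$.

Take a smooth $f:\mathbb R^n\to[0,1]$ supported in that neighbourhood, with $f=1$ on $\Theta$ and $|D^kf|\le Cr^{-k}$ for $k\le2$. Let $X^0=-\nabla_x\Delta_x^{-1}f$, using the Newtonian potential on each slice. Since $\int_E|x-x'|^{1-m}dx'\le C|E|^{1/m}$ for measurable $E\subset\mathbb R^m$,
$$\operatorname{div}_xX^0=-f,\qquad|D^kX^0|\le CJ^{-1/m}r^{-k}\quad(k=0,1,2).$$

**Assembly.** Fix smooth cutoffs $\chi_0,\chi$ with values in $[0,1]$. Let $\chi_0=1$ on $B(0,2)$ with support in $B(0,3)$, and let $\chi=1$ on $B(0,4)$ with support in $B(0,5)$. Put $M=80m$ and
$$\eta_\rho^+=\chi_0,\qquad\eta_\rho^-=\chi\phi_\rho,\qquad Z_\rho^\pm=(\eta_\rho^\pm)^M\rho X_\rho^\pm,\qquad\omega_\rho^\pm=(\eta_\rho^\pm)^Mw_\rho,$$
$$X=\sum_{\rho\in\mathcal I}(GZ_\rho^++\theta Z_\rho^-)+(1+mL)\,p\,\chi^MX^0,\qquad\Sigma=\sum_{\rho\in\mathcal I}(G\omega_\rho^++\theta\omega_\rho^-).$$

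Let $\delta=r^{1/40}$ and consider one field $Z=Z_\rho^\pm$, dropping indices. We have $|D_x\eta|\le C$ and $r/\rho\le\delta$. Since $a\le C\ell$, we also have $\rho a^{5/4}\le C\delta$. Hence
$$\begin{aligned}
|\operatorname{div}_xZ-\eta^M(\operatorname{div}X^\pm)_\rho|&\le C\delta\eta^{M-1}w\le C\delta^{1/2}\omega+Cr^m,\\
|DZ|^2&\le C\eta^Ma^{2-2m}\le Ca^{-3/4}\omega,\\
(Z^*)^2&\le C\delta^2(\eta+\delta)^Mw\le C\delta\omega+Cr^m.
\end{aligned}$$
In the first line, distinguish the cases $\eta\ge\delta^{1/2}$ and $\eta<\delta^{1/2}$. The second and third lines use $m\ge3$. The third also uses that, on a ball of radius $10r$, the function $\eta$ varies by at most $C\delta$ and $a$ varies by a bounded factor.

We have $J^2r^m=o(p)$ and $p^2r^{-2}=o(p)$. Treat the exceptional index in (13) separately and apply Cauchy–Schwarz to the other terms. Since $G\le\theta$, this gives
$$|DX|^2+(X^*)^2\le C(\theta+Jr^{0.45}+J\delta)\Sigma+o(p).$$
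Fix $\theta$ so that $4HC\theta\le1/4$ for this constant $C$. Summing the divergences, we obtain for small $r$
$$\mathcal E\le G\chi_0^M\Big(\sum_\rho\beta_\rho-p\Big)+p\chi^M\big(\psi-(1+mL)f\big)-\tfrac12\Sigma+o(p).\tag{15}$$

Put $W=\{z\in\bar B(0,3):a_\rho\le2\text{ for some }\rho\in\mathcal I\}$. Assertion (a) follows from $|X|\le C(Jr^{0.9}+p)$ and $X^*\le C(J\delta+p/r)$.

By (13), at most one $\beta_\rho$ is nonzero at any point. Also $\chi_0\beta_\rho=0$ outside $W$. So (15) gives (b).

For (c), use (15) together with (14) outside $\Theta$. On $\Theta$, use instead $\psi-(1+mL)f\le-mL\le-L(m-b)_+$.

For (d), let $(x,t)\in W$ and choose $\rho$ with $a_\rho\le2$ there. Take a point $x'$ of the corresponding lattice within $\rho$ of $x$, and a selected centre $t'$ within $C\rho$ of $t$. On $B((x',t'),\rho/2)$ we have $\eta_\rho^-=1$, and $w_\rho$ is bounded below by a dimensional constant. Thus (15) gives (d). ∎

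### 3.2 Iterating on a compact set

We use the following consequence of the divergence theorem. For a Lipschitz map $v$ and a ball $B$ of radius $\rho$,
$$|\operatorname{avg}_BA_0:Dv|\le C\rho^{-1}\sup_B|v|.\tag{16}$$

**Lemma 8.** *There are $\gamma,c_0,C_0>0$, depending only on $m,n$, such that for each $\alpha\in(0,\gamma]$ there is $\tau(\alpha)>0$ with the following property.*

*Let $u$ be smooth, with $u-A_0$ compactly supported and $|Du|^2\le m+\gamma$. Let $K$ be compact with $\overline{\dim}_BK<m+\tau(\alpha)$, and let $\varepsilon>0$. Then there are a smooth map $\tilde u$, a compact set $W$ and a finite family $\mathcal B$ of open balls of radii at most $\varepsilon$ such that:*

1. *$\|\tilde u-u\|_\infty\le\varepsilon$, and $W\cup\operatorname{supp}(\tilde u-u)$ lies within distance $\varepsilon$ of $K$;*
2. *$|D\tilde u|^2\le|Du|^2+\varepsilon+\alpha1_W$;*
3. *the concentric dilates $C_0B$, $B\in\mathcal B$, cover $K\cup W$, and $\operatorname{avg}_BA_0:D\tilde u\le m-c_0$ for each $B\in\mathcal B$.*

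*Proof.* Let $G$ be a small dimensional multiple of $\alpha$, so that $G\le\theta$ and the terms $CG$ below are at most $\alpha/2$. Put $\tau=G/(4L)$.

There is a probability measure $\mu$ of full support with
$$\mu(B(z,\rho))\ge c_K\rho^{m+\tau}\qquad(z\in K,\ 0<\rho\le1)$$
for some $c_K>0$. To construct it, put mass $2^{-k(m+\tau)}$ at each point of a maximal $2^{-k}$-separated subset of $K$. Then sum over $k$, add a Gaussian measure, and normalize.

We take $r$ small, depending on all these data, and put $r_j=r^j$. Every $o(1)$ below is uniform in the point and in the indices.

**The iteration.** Start with $u_1=u$ and $K_1=\{z\in K:|Du(z)-A_0|\le1/2\}$. Given $u_j$ and $K_j$, let $y$ run through a maximal $r_j$-separated subset of $K_j$.

For each $y$, apply Lemma 7 with $A=Du_j(y)$ and with the image of $\mu$ under $z\mapsto(z-y)/r_j$. Put $g_{j,y}(z)=r_jg((z-y)/r_j)$. Let $g^*_{j,y}$ and $\mathcal E_{j,y}$ be the functions $g^*$ and $\mathcal E$ evaluated at $(z-y)/r_j$. Let $W_j$ be the union of the rescaled sets $y+r_jW$. Define
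$$u_{j+1}=u_j+\sum_yg_{j,y},\qquad\mathcal E_j=\sum_y\mathcal E_{j,y},$$
$$K_{j+1}=\{z\in K_j:\ \operatorname{dist}(z,W_j)\ge6r_{j+1},\ |Du_{j+1}(z)-A_0|\le1/2\}.$$
The terms indexed by $(j,y)$ vanish outside $B(y,6r_j)$. For fixed $j$, each point lies in at most $N$ of these balls.

**An energy inequality.** Put $d_j(z)=5r_j\sup_{B(z,5r_j)}|D^2u_j|$. On the support of $g_{j,y}$ we have $|Du_j-Du_j(y)|\le d_j$. Expanding the square gives
$$|Du_{j+1}|^2-|Du_j|^2\le\sum_y\big(2Du_j(y):Dg_{j,y}+(N+1)|Dg_{j,y}|^2\big)+Nd_j^2.$$
Moreover,
$$d_j\le5r_j\|D^2u\|_\infty+5\sum_{i<j}r^{j-i-1}\sum_yg^*_{i,y}.$$
Thus $d_j=o(1)$ by (a). Young's convolution inequality also gives
$$\sum_{j\le k}d_j^2\le o(1)+200N\sum_{j\le k}\sum_y(g^*_{j,y})^2.$$
By the choice $H=100N^2$, we conclude that
$$|Du_{k+1}|^2\le|Du|^2+o(1)+2\sum_{j\le k}\mathcal E_j.\tag{17}$$

**The iteration stops.** Suppose that $\operatorname{dist}(z,K_k)<6r_k$. For each $j<k$, the point $z$ lies outside $W_j$ and inside some ball $B(y,2r_j)$. Since $L=61N$, (c) gives
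$$\mathcal E_j(z)\le p\,[L(b_j-m)-G+o(1)],\qquad b_j=\log_{1/r}\frac{\mu(B(z,12r_j))}{\mu(B(z,12r_{j+1}))}.$$
The $b_j$ telescope. The lower bound on $\mu$ gives $\sum_{j<k}b_j\le k(m+\tau)+1$ for small $r$. Since $L\tau=G/4$,
$$\sum_{j<k}\mathcal E_j(z)\le Cp-(k-1)pG/2.\tag{18}$$
The left side of (17) is nonnegative, so $K_k$ is empty for large $k$. Let $\tilde u$ be the final map and put $W=\bigcup_jW_j$. By (a), $\|\tilde u-u_j\|_\infty=o(r_j)$. Assertion 1 follows.

For arbitrary $z$ and $k$, consider the last $k'\le k$ with $\operatorname{dist}(z,K_{k'})<6r_{k'}$. If there is none, then $\mathcal E_j(z)=0$ for all $j\le k$. Otherwise use (18) for the terms before $k'$ and (b) for the term $k'$; the later terms vanish. In both cases $\sum_{j\le k}\mathcal E_j(z)\le Cp+CG1_W(z)$. By (17), all the maps satisfy
$$|Du_k|^2\le|Du|^2+o(1)+\alpha1_W\le m+3\gamma.$$
This proves assertion 2.

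**The balls.** Each $z\in K\cup W$ falls into one of two cases.

* The point $z$ is within $6r_j$ of $W_{j-1}$ for some $j\ge2$. Then (d) provides a ball $B$ of radius at least $r_j$ with $z\in C_0B$ and $B$ within distance $5r_{j-1}$ of $K_{j-1}$. By (b), (d), (17) and (18), we have $|Du_j|^2\le m+3\gamma-2c$ on $B$.
* We have $|Du_j(z)-A_0|>1/2$ for some $j$. Since $d_j=o(1)$, we have $|Du_j-A_0|\ge1/3$ on $B=B(z,r_j)$.

Now use the identity
$$2(A_0:A-m)=|A|^2-m-|A-A_0|^2.$$
If $\gamma$ and $c_0$ are small dimensional constants, both cases give $A_0:Du_j\le m-2c_0$ on $B$. By (16) and $\|\tilde u-u_j\|_\infty=o(r_j)$, we get $\operatorname{avg}_BA_0:D\tilde u\le m-c_0$. All radii are at most $r$. Compactness of $K\cup W$ gives a finite family. ∎

### 3.3 The counterexample

Let $\dim_PS\le m$, and put $\alpha_k=2^{-k-1}\gamma$ for $k\ge1$. For each $k$, cover $S$ by compact sets $K_{k,l}$, $l\ge1$, with $\overline{\dim}_BK_{k,l}<m+\tau(\alpha_k)$. Enumerate all pairs $(k,l)$, and call $k$ the *level* of the pair.

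Start with $u^0=A_0$. At step $i\ge1$, with pair $(k,l)$, let $K$ be $K_{k,l}$ minus the dilates $C_0B$ of all balls produced at earlier steps of level $k$. This compact set is disjoint from the earlier sets $W$ of level $k$.

Apply Lemma 8 to $u^{i-1}$, $K$ and $\alpha_k$, and call the result $u^i$. Choose the tolerance $\varepsilon_i\le\min(2^{-i-1}\gamma,1/k)$ so small that:

* the new set $W$ is disjoint from the earlier sets $W$ of level $k$;
* on each ball produced earlier, the means of $A_0:Du^i$ and $A_0:Du^{i-1}$ differ by at most $2^{-i-1}c_0$.

The second condition can be met by (16). The first ensures that $|Du^i|^2\le m+\sum\varepsilon_i+\sum\alpha_k\le m+\gamma$, so the induction continues.

The maps $u^i$ converge uniformly to a Lipschitz map $u$, and $u-A_0$ is bounded. For every $z\in S$ and every $k$, there is a ball $B$ of radius at most $1/k$ with
$$z\in C_0B,\qquad\operatorname{avg}_BA_0:Du\le m-c_0/2.$$
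If $u$ is differentiable at $z$, apply (16) to $u$ minus its first-order Taylor polynomial at $z$. Letting $k\to\infty$ gives $A_0:Du(z)\le m-c_0/2$.

On the other hand, (16) applied to $u-A_0$ on large balls gives $\sup_{D_u}A_0:Du\ge m$. Thus (2) fails with $U=\mathbb R^n$ and $V=A_0$. So $S$ is not $m$-determining. ∎

## 4. Projections and the remaining proofs

**Lemma 9.** *Let $E\subset\mathbb R^k$ be compact with $|E|>0$. There is a Lipschitz map $v:\mathbb R^k\to\mathbb R^k$ that is smooth and divergence-free outside $E$ and has positive divergence on a set of positive measure.*

*Proof.* The operator $\mathcal R=D^2\Delta^{-1}$ is bounded on $L^2$. By the Calderón–Zygmund theorem [6], its adjoint satisfies
$$|\{|\mathcal R^*V|>t\}|\le C_*\|V\|_1/t$$
for all matrix fields $V\in L^1\cap L^2$ and $t>0$.

The set $\mathcal K=\{h:0\le h\le1_E,\ \int h\ge|E|/2\}$ is convex and weakly compact in $L^2$. We claim that $\|\mathcal Rh\|_\infty\le2C_*$ for some $h\in\mathcal K$.

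Otherwise we can strictly separate $\mathcal R\mathcal K$ from the closed convex set of $L^2$ fields bounded by $2C_*$. This gives a nonzero $V\in L^2$ with
$$2C_*\|V\|_1<\int h\,\mathcal R^*V\qquad\text{for all }h\in\mathcal K.$$
In particular $V\in L^1$. Put $t=2C_*\|V\|_1/|E|$. The indicator $h$ of $E\cap\{|\mathcal R^*V|\le t\}$ belongs to $\mathcal K$. It satisfies $\int h\,\mathcal R^*V\le t|E|=2C_*\|V\|_1$, a contradiction.

For $h$ as in the claim, let $v$ be the gradient of its Newtonian potential. Then $Dv=\mathcal Rh$ and $\operatorname{div}v=h$, and $v$ is smooth outside $E$. ∎

**Proof of Theorem 2.** Let $k=\min(m,n)$, and let $\pi:\mathbb R^n\to\mathbb R^k$ be the coordinate projection. Suppose that $\pi(S)$ misses a compact set $E$ of positive measure. Take $v$ from Lemma 9 and put $u=(v\circ\pi,0):\mathbb R^n\to\mathbb R^m$. Then $\sum_{i\le k}\partial_iu_i$ vanishes on $S$ but is positive at some point of $D_u$. So (2) fails.

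Hence, if $S$ is $m$-determining, $\pi(S)$ meets every compact set of positive measure. For $m\ge n$ this is the asserted necessity. For $m<n$ it shows that $\pi(S)$ is not null, so $\mathcal H^m(S)>0$.

Conversely, by (1), the right side of (2) equals $\operatorname{ess\,sup}_UV:Du$. So (2) holds whenever $S$ meets every compact set of positive measure. ∎

**Proof of Theorem 1.** Section 2 proves existence. Theorem 2 excludes $s<m$, and Section 3 excludes $s=m\ge3$. ∎

**Proof of Corollary 3.** Take $S$ from Theorem 1 with $m<s<n$. It is null, so it lies in open sets $E$ of arbitrarily small measure. Let $U\subset\Omega$ be open. Since $S$ is determining, and by (1) applied on $U\cap E$,
$$\sup_{U\cap D_F}V:DF=\sup_{U\cap E\cap D_F}V:DF=\sup_{(U\cap E\cap D_F)\setminus N}V:DF=\operatorname*{ess\,sup}_{U\cap E}V:DF.$$
By [13, §3.2], applied on $E\cap B$ for a small ball $B$ about $x$, the set of integrals in Corollary 3 is compact and convex. Its support function is
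$$V\mapsto\lim_{\delta\to0}\operatorname*{ess\,sup}_{E\cap B(x,\delta)}V:DF.$$
The three compact convex sets in the corollary therefore have the same support function, so they coincide. ∎
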